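\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Betti numbers of two quadratic inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lerario's formula for the Betti numbers of a set
$X\subset\RP^n$ defined by two quadratic inequalities, with no nondegeneracy
assumption. It rests on a single Mayer--Vietoris sequence, whose first map is
the boundary operator of a graph. When $X$ is an intersection of two quadrics,
pairing each form of the pencil with its negative gives an exact expression for
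the total Betti number, and hence Lerario's sharp bound $b(X)\leq 2n$. The same
count extends his bound $b_k(X)\leq 2(k+2)$ to singular intersections.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=(q_0,q_1)$ be a pair of real quadratic forms on $\R^{n+1}$ and let
$K\subset\R^2$ be a closed convex cone. This note is concerned with the
homology\footnote{All homology groups and Betti numbers have $\Z_2$
coefficients.} of
$$X=\{[x]\in\RP^n\mid q(x)\in K\}.$$
The choice $K=\{0\}$ gives an intersection of two quadrics. Following Agrachev
\cite{Ag}, one describes $X$ through the positive inertia index $\ii^+(\omega)$
of the forms $\omega q=\omega_0q_0+\omega_1q_1$, that is, through the sets
$$\Omega=\{\omega\in S^1\mid \langle\omega,y\rangle\leq0\text{ for all }y\in K\},
\qquad \Omega^j=\{\omega\in\Omega\mid \ii^+(\omega)\geq j\}.$$
Let $\mu$ be the maximum of $\ii^+$ on $\Omega$, with $\mu=0$ if $\Omega$ is
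empty. Over $\Omega^\mu$ the positive eigenspaces of the forms $\omega q$ make up
a vector bundle. Put $w=0$ if it is orientable (equivalently, if its first
Stiefel--Whitney class vanishes) and $w=1$ otherwise. The value $w=1$ can occur
only if $\Omega^\mu=S^1$ and $1\leq\mu\leq n$. Define a table with three columns
by
\begin{equation}\label{eq:table}
\begin{gathered}
e^{0,j}=1\qquad(\mu\leq j\leq n),\\
e^{1,j}=b_0(\Omega^{j+1})-1,\quad e^{2,j}=b_1(\Omega^{j+1})\qquad(0\leq j<\mu),
\end{gathered}
\end{equation}
except that for $w=1$ the two entries $e^{0,\mu}$ and $e^{2,\mu-1}$ are changed
from $1$ to $0$. All other entries are zero. The main theorem of Lerario's paper
\cite[Theorem 8]{Le} is the formula
\begin{equation}\label{eq:main}
b_k(X)=e^{0,n-k}+e^{1,n-k-1}+e^{2,n-k-2},
\end{equation}
together with the fact that its first summand is the rank of
$H_k(X)\to H_k(\RP^n)$.

\begin{ex}[A line and a point]
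Take $n=2$, $K=\{0\}$ and $q=(x_0x_1,x_0x_2)$. Every form $\omega q$ is degenerate
and has index $1$. Its positive eigenspace is spanned by $(1,\omega_0,\omega_1)$,
so $w=0$. The nonzero entries are $e^{0,1}=e^{0,2}=e^{2,0}=1$, and
\eqref{eq:main} gives $b_0(X)=2$, $b_1(X)=1$. Indeed $X$ consists of the line
$\{x_0=0\}$ and the point $[1:0:0]$.
\end{ex}

We know of two earlier proofs of \eqref{eq:main}. Both start from Agrachev's
replacement of $\RP^n\setminus X$ by the open set
$$B=\{(\omega,[x])\in\Omega\times\RP^n\mid \omega q(x)>0\}.$$
Both then shrink $B$ to a compact set $\{\omega q\geq\epsilon\}$, and must control
the limit $\epsilon\to0$. Agrachev and Lerario \cite{AgLe}, who allow any number
of inequalities, go on with a Leray spectral sequence and compute its second
differential. Lerario \cite{Le} instead uses Hardt's triviality theorem and
glues local retractions onto a cell complex. Cell complexes over a subdivision of
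$\Omega$ adapted to the index also appear in \cite{BPR}.

Our first aim is a simpler proof. From these works we keep the set $B$, the
convexity of its slices, the retraction onto positive eigenspaces and the final
use of duality. The difference is that we leave $B$ open, and use convexity also
at the points $z\in\Omega$ where the index jumps. The set on which \emph{both}
$\omega q(x)>0$ and $zq(x)>0$, with $\omega$ near $z$, is a neighborhood in $B$
of the fibre over $z$. By convexity, this neighborhood and each of its sides are
homotopy equivalent to that fibre. So we never need to know how the forms
degenerate at $z$, and one Mayer--Vietoris sequence computes $H_*(B)$. The number
$w$ enters as a degree modulo $2$, without the Leray--Hirsch theorem.

Our second aim is to simplify the proof of the sharp bound $b(X)\leq2n$ for the
total Betti number of an intersection of two quadrics \cite[Section 6]{Le}. There
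the pencil is first put in general position by a stratified Sard argument, and
the zeros of a determinant are then counted. We count directly on the given
pencil. If $\nu$ is the minimum of $\ii^+$ and $\delta\leq n+1$ is the total drop
of rank along the pencil, we find
\begin{equation}\label{eq:total}
b(X)=n+1+\delta-2(\mu-\nu)-2w.
\end{equation}
For generic pencils a formula of this kind is in \cite{LeR}. The same count gives
$b_k(X)\leq2(k+2)$ for every intersection of two quadrics; in \cite{Le} this is
proved for smooth ones, by a separate argument.

Section 2 fixes the notation and Section 3 constructs an open cover of $B$.
Formula \eqref{eq:main} is proved in Section 4 and the bounds in Section 5. The
Appendix obtains the spherical formula of \cite{Le} from the same cover. Only
textbook results are quoted.

\section{Notation}

We write $\omega Q$ for the symmetric matrix of $\omega q$, and $L_\omega$ for the
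sum of its eigenspaces with positive eigenvalue. Let $r$ be the maximal rank of
$\omega Q$ on $S^1$. Fix an $r\times r$ minor $\Delta(\omega)$ of $\omega Q$ which
is not identically zero ($\Delta=1$ if $r=0$). It is a binary form of degree $r$,
so the rank is less than $r$ at only finitely many points of $S^1$.

Choose a nonempty finite set $Z=-Z\subset S^1$ containing these points and the
boundary points of $\Omega$. The \emph{cells} are the points $z\in Z$ and the open
arcs $I$ into which they cut the circle. The closed set $\Omega$ is a union of
cells. By continuity of the eigenvalues, $\ii^+$ is constant on each arc, and
\begin{equation}\label{eq:lsc}
\ii^+(z)\leq\ii^+(I)\quad\text{if $z$ is an endpoint of $I$.}
\end{equation}

Let $\Gamma_j$ be the graph whose vertices are the cells contained in $\Omega^j$,
with an edge $(z,I)$ between two of them whenever $z$ is an endpoint of $I$. Draw
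the vertex $I$ at the midpoint of the arc, and the edges as half arcs. Then
$\Gamma_j$ is a deformation retract of $\Omega^j$.

A set $A\subset S^1$ is called \emph{convex} if the cone
$\{t\omega\mid t>0,\ \omega\in A\}$ is convex. Intersections of convex sets are
convex. Finally, $U=\RP^n\setminus X$, the map $p:B\to\RP^n$ is the projection,
and $B_T$ is the part of $B$ lying over $T\subset\Omega$.

\section{A preliminary construction}

The \emph{slices} of a set $W\subset B$ are the sets
$\{\omega\mid(\omega,[x])\in W\}$. The first two lemmas are standard in the
subject (compare \cite{Ag,AgLe}).

\begin{lemma}\label{convex}
If $W\subset B$ is open and has convex slices, then $p:W\to p(W)$ is a homotopy
equivalence. In particular $p:B\to U$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The open sets $\{[x]\mid(\eta,[x])\in W\}$, $\eta\in\Omega$, cover $p(W)$. Take a
subordinate partition of unity $(\phi_\eta)$ and put
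$s=\sum_\eta\phi_\eta\,\eta$. Then $s([x])$ lies in the cone over the slice at
$[x]$. Replacing $\omega$ by the unit vector in the direction of
$(1-t)\omega+ts([x])$, $0\leq t\leq 1$, deformation retracts $W$ onto the graph of
$s/|s|$, which $p$ maps homeomorphically onto $p(W)$.

The slice of $B$ at $[x]$ is $\{\omega\in\Omega\mid\langle\omega,q(x)\rangle>0\}$.
It is convex, and by the separation theorem it is nonempty exactly when
$q(x)\notin K$.
\end{proof}

\begin{lemma}\label{retract}
If $\ii^+\equiv m$ on $T\subset\Omega$, then the spaces $L_\omega$ form a vector
bundle $L\to T$, and $B_T$ deformation retracts onto its projectivization $P(L)$.
\end{lemma}

\begin{proof}
At each point of $T$ the $m$ largest eigenvalues are strictly larger than the
others, so the orthogonal projection onto $L_\omega$ is continuous on $T$. For
$(\omega,[x])\in B_T$ write $x=x_++x_-$ with $x_+\in L_\omega$ and
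$x_-\perp L_\omega$. Since $\omega q(x_-)\leq0$, we have
$$\omega q(x_++tx_-)=\omega q(x_+)+t^2\omega q(x_-)\geq\omega q(x)>0,
\qquad 0\leq t\leq1.$$
Letting $t$ go from $1$ to $0$ gives the retraction.
\end{proof}

Choose pairwise disjoint open arcs $J_z\ni z$, for $z\in Z$, each shorter than a
half circle. For $z\in Z\cap\Omega$ put
$$N_z=\{(\omega,[x])\in B\mid \omega\in J_z,\ zq(x)>0\}.$$
The sets $N_z$, together with the sets $B_I$ for the arcs $I\subset\Omega$, form
an open cover of $B$. Two distinct members can meet only if they are $N_z$ and
$B_I$ with $z$ an endpoint of $I$.

We say that $W\subset B$ has \emph{type $m$} if $p_*:H_k(W)\to H_k(\RP^n)$ is an
isomorphism for $k<m$ and $H_k(W)=0$ for $k\geq m$. This is how a linear subspace
$\RP^{m-1}\subset\RP^n$ behaves.

\begin{lemma}\label{type}
The set $B_I$ has type $\ii^+(I)$ and the set $N_z$ has type $\ii^+(z)$. If $z$ is
an endpoint of $I\subset\Omega$, then $N_z\cap B_I$ also has type $\ii^+(z)$.
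\end{lemma}

\begin{proof}
A vector bundle over a cell $T\subset\Omega$ is trivial, so $B_T$ has type
$\ii^+(T)$ by Lemma \ref{retract}. The sets $N_z$ and $N_z\cap B_I$ are open and
have convex slices. Both project \emph{onto} $\{zq>0\}$, because $zq(x)>0$ implies
$\omega q(x)>0$ for all $\omega$ close to $z$. Since $\{zq>0\}$ is the
homeomorphic image of $B_{\{z\}}$, Lemma \ref{convex} shows that both have the
type of $B_{\{z\}}$.
\end{proof}

\section{Formulae for the Betti numbers}

We begin with the complement of $X$.\footnote{This is \cite[Theorem 5]{Le}. In
degree zero the term $b_1(\Omega^0)$ of the formula printed there has to be
omitted. This does not affect \eqref{eq:main}.}

\begin{teo}\label{complement}
We have $b_0(U)=b_0(\Omega^1)$ and $b_k(U)=b_0(\Omega^{k+1})+b_1(\Omega^k)$ for
$k\geq1$.
\end{teo}

\begin{proof}
Put $N=\coprod N_z$ and $A=\coprod B_I$. The Mayer--Vietoris sequence of
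$B=N\cup A$ is
$$\cdots\to H_k(N\cap A)\xrightarrow{\ \partial_k\ }H_k(N)\oplus H_k(A)
\to H_k(B)\to H_{k-1}(N\cap A)\to\cdots$$
Since $B\simeq U$, it gives
\begin{equation}\label{eq:mv}
b_k(U)=\dim\coker\partial_k+\dim\ker\partial_{k-1}.
\end{equation}
Let $k\geq0$. By Lemma \ref{type} and \eqref{eq:lsc}, the target of $\partial_k$
has one generator for each vertex of $\Gamma_{k+1}$, and its source has one for
each edge. Under $p_*$ all these generators go to the nonzero class of
$H_k(\RP^n)$. The inclusions commute with $p$, so they send generators to
generators:
$$\partial_k(z,I)=z+I.$$
Thus $\partial_k$ is the boundary operator of the graph $\Gamma_{k+1}$. Its
cokernel is $H_0(\Omega^{k+1})$ and its kernel is $H_1(\Omega^{k+1})$.
\end{proof}

Let $\rho_j$ be the rank of $H_j(U)\to H_j(\RP^n)$. It equals the rank of $p_*$ on
$H_j(B)$.

\begin{propo}\label{rank}
We have $\rho_j=1$ for $0\leq j<\mu$, $\rho_\mu=w$, and $\rho_j=0$ for $j>\mu$.
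\end{propo}

\begin{proof}
If $\ii^+(\omega)=\mu$ with $\omega\in\Omega$, then $U$ contains the linear
subspace $P(L_\omega)\cong\RP^{\mu-1}$. This settles $j<\mu$. For $j\geq\mu$,
Theorem \ref{complement} gives $H_j(U)=0$ unless $j=\mu\geq1$ and
$\Omega^\mu=S^1$. As $w=0$ when $\mu=0$ or $\Omega^\mu\neq S^1$, only this case
remains. In it $B$ retracts onto the closed connected $\mu$-manifold $P(L)$, by
Lemma \ref{retract}. We must decide whether the fundamental class of $P(L)$ has
nonzero image in $\RP^n$.

Every continuous map $f:L\to\R^a$ which is linear and injective on the fibres
induces a map $P(L)\to\RP^{a-1}$, and $p$ arises in this way. The answer to our
question is the same for all such maps. Indeed, any two of them, $f:L\to\R^a$ and
$g:L\to\R^b$, are joined in $\R^{a+b}$ by the fibrewise injective maps
$((1-t)f,tg)$, and linear inclusions of projective spaces are injective in
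homology. (This is the usual homotopy between Gauss maps; compare
\cite[\S5]{MS}.) We may therefore choose a convenient $f$, recalling that a vector
bundle over a circle is determined by its rank and its orientability.

If $w=0$, take a trivialization $f:L\to\R^\mu$. The class goes to
$H_\mu(\RP^{\mu-1})=0$. If $w=1$, identify $L$ with the family of hyperplanes
$$\R^{\mu-1}\oplus\ell\subset\R^{\mu-1}\oplus\R^2,\qquad \ell\in\RP^1\cong S^1.$$
The resulting map $P(L)\to\RP^\mu$ is a homeomorphism over the complement of
$P(\R^{\mu-1})$. It therefore has degree one modulo $2$, and the image of the
class is nonzero.
\end{proof}

\begin{teo}[Lerario]\label{main}
If $\mu=n+1$, then $X$ is empty. For every value of $\mu$ and every $k\in\Z$,
$$b_k(X)=e^{0,n-k}+e^{1,n-k-1}+e^{2,n-k-2},$$
and the map $H_k(X)\to H_k(\RP^n)$ induced by the inclusion has rank $e^{0,n-k}$.
\end{teo}

\begin{proof}
If $\mu=n+1$, some $\omega q$ with $\omega\in\Omega$ is positive definite, so
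$U=\RP^n$.

In general, put $j=n-k$. Poincar\'e--Lefschetz duality\footnote{See
\cite[VI.8]{Br}. The set $X$ is compact and semialgebraic, so its \v Cech and
singular cohomology agree.} gives an isomorphism $H^k(X)\cong H_j(\RP^n,U)$ which
turns the restriction $H^k(\RP^n)\to H^k(X)$ into the natural map
$H_j(\RP^n)\to H_j(\RP^n,U)$. By the exact sequence of the pair, this map has rank
$b_j(\RP^n)-\rho_j$, and
$$b_k(X)=\bigl(b_j(\RP^n)-\rho_j\bigr)+\bigl(b_{j-1}(U)-\rho_{j-1}\bigr).$$
Compare Theorem \ref{complement} and Proposition \ref{rank} with
\eqref{eq:table}: the first bracket is $e^{0,j}$ and the second is
$e^{1,j-1}+e^{2,j-2}$. Finally, $H_k(X)\to H_k(\RP^n)$ is the transpose of the
restriction map, so it also has rank $e^{0,j}$.
\end{proof}

\section{Homological complexity}

In this section $K=\{0\}$ and $n\geq1$, so $\Omega=S^1$ and $X$ is an arbitrary
intersection of two quadrics. We put
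$$b(X)=\sum_k b_k(X),\qquad \nu=\min_{S^1}\ii^+,\qquad
\delta=\sum_{[\omega]\in\RP^1}\bigl(r-\rk(\omega Q)\bigr).$$
In place of general position we use the identity
\begin{equation}\label{eq:antipode}
\ii^+(\omega)+\ii^+(-\omega)=\rk(\omega Q),
\end{equation}
which serves in \cite{Le} to study smooth pencils and pencils of constant index.

\begin{lemma}\label{count}
$\sum_{j\geq1}\chi(\Omega^j)=\delta$, and $\delta\leq r\leq n+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:lsc}, each vertex $z$ of $\Gamma_j$ lies on exactly two edges. Hence
$\chi(\Omega^j)$ is the number of arcs in $\Omega^j$ minus the number of points of
$Z$ in $\Omega^j$, and
$$\sum_{j\geq1}\chi(\Omega^j)=\sum_I\ii^+(I)-\sum_{z\in Z}\ii^+(z).$$
By \eqref{eq:antipode}, a pair of opposite arcs contributes $r$ and a pair of
opposite points $\pm z$ contributes $-\rk(zQ)$. There are as many arcs as points,
so the total is $\delta$.

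Suppose that $\rk(zQ)=r-d$. After constant column operations, $d$ columns of the
submatrix defining $\Delta$ vanish at $z$. So $[z]$ is a root of $\Delta$ of
multiplicity at least $d$, and $\delta\leq\deg\Delta=r$.
\end{proof}

\begin{teo}\label{bounds}
Every intersection $X$ of two quadrics in $\RP^n$ satisfies \eqref{eq:total}.
Moreover
$$b(X)\leq2n\qquad\text{and}\qquad b_k(X)\leq2(k+2)\quad\text{for all }k\geq0.$$
\end{teo}

\begin{proof}
We have $b_1(\Omega^j)=1$ for $j\leq\nu$ and $b_1(\Omega^j)=0$ otherwise. By Lemma
\ref{count}, the three columns of the table therefore have sums
$$n+1-\mu-w,\qquad \delta+\nu-\mu,\qquad \nu-w.$$
Adding them gives \eqref{eq:total}, by Theorem \ref{main}. If $\mu>\nu$, it
follows that $b(X)\leq2(n+1)-2=2n$. If $\mu=\nu$, the rank is constant by
\eqref{eq:antipode}, so $\delta=0$ and $b(X)\leq n+1\leq2n$.

The first and last summands of \eqref{eq:main} are at most $1$. If the middle one
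is nonzero, then $\mu\geq n-k$. Also $\mu+\nu\leq n+1$, by \eqref{eq:antipode} at
a point of index $\mu$. Bounding an entry by the sum of its column, we get
\[
e^{1,n-k-1}\leq\delta+\nu-\mu\leq2(n+1-\mu)\leq2(k+1).\qedhere
\]
\end{proof}

Both bounds are sharp, as the following example from \cite{Le} shows.

\begin{ex}[The regular polygon]
Let $v_0,\dots,v_n$ be equally spaced points of $S^1$ and let
$q(x)=\sum x_l^2v_l$. The matrix $\omega Q$ is diagonal, and each of its diagonal
entries $\langle\omega,v_l\rangle$ vanishes at one point of $\RP^1$. Hence
$\delta=n+1$. The index counts the points $v_l$ in an open half circle, so
$\nu=\lfloor n/2\rfloor$, $\mu=\nu+1$ and $w=0$. By \eqref{eq:total}, $b(X)=2n$.
For $n=2k+2$, formula \eqref{eq:main} gives $b_k(X)=1+n+1=2(k+2)$.
\end{ex}

A point $[x]\in X$ is \emph{singular} if $dq_0$ and $dq_1$ are linearly dependent
at $x$, that is, if $x\in\ker(\omega Q)$ for some $\omega\in S^1$. For even $n$
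the example has no such point, since the nonzero kernels are coordinate axes. For
odd $n$ we recover the opposite conclusion of \cite{Le}, without using Smith's
inequality.

\begin{propo}
If $n$ is odd and $b(X)=2n$, then $X$ has a singular point.
\end{propo}

\begin{proof}
For $n=1$ every point $[x]\in X$ is singular, because both differentials at $x$
vanish on $x$. For $n\geq3$, the proof of Theorem \ref{bounds} shows that
$\mu-\nu=1$ and $\delta=r=n+1$. The indices of two opposite arcs then differ by at
most one and have the even sum $n+1$. So all arcs have the same index.

Since $\delta>0$, there is $z\in Z$ with $V=\ker(zQ)\neq0$. Let $\eta\in S^1$ be
orthogonal to $z$. For small $t$, completing squares shows that $(z+t\eta)q$ is
congruent to
$$\bigl(zq|_{V^\perp}+O(t)\bigr)\oplus\bigl(t\,\eta q|_V+O(t^2)\bigr).$$
If $\eta q|_V$ were definite, the indices on the two sides of $z$ would differ by
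$\dim V$. Hence $\eta q(x)=0$ for some nonzero $x\in V$, and $[x]$ is a singular
point of $X$.
\end{proof}

\section*{Appendix: The double cover}

Let $K$ be arbitrary again and let $Y=q^{-1}(K)\cap S^n$. The next formula goes
back to \cite{Ag} in the nondegenerate case (see also \cite{Lo}). In general it is
proved in \cite{Le} with a spectral sequence.

\begin{teo}
For $0\leq k<n-2$ the reduced Betti numbers of $Y$ are
$$\tilde b_k(Y)=b_0(\Omega^{n-k},\Omega^{n-k+1})+b_1(\Omega^{n-k-1},\Omega^{n-k}).$$
\end{teo}

\begin{proof}
Carry out the construction of Section 3 with $S^n$ in place of $\RP^n$, and unit
spheres $S(L_\omega)$ in place of $P(L_\omega)$. The same proofs show that
$B\simeq S^n\setminus Y$, and that each set of type $m$ in Lemma \ref{type} is now
homotopy equivalent to $S^{m-1}$. For $j\geq1$ the target of $\partial_j$ thus has
one generator for each cell of index exactly $j+1$, and its source has one for
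each edge $(z,I)$ with $\ii^+(z)=j+1$.

The latter generator is represented by $\{\omega\}\times S(L_z)$, where
$\omega\in I\cap J_z$ is so close to $z$ that $\omega q$ is positive definite on
$L_z$. This sphere generates $H_j(N_z)$. If $\ii^+(I)=j+1$ it also generates
$H_j(B_I)$, since $L_z$ then projects isomorphically onto $L_\omega$. Otherwise
$H_j(B_I)=0$. So $\partial_j$ is the boundary operator of the pair
$(\Gamma_{j+1},\Gamma_{j+2})$. As in \eqref{eq:mv}, for $j\geq2$ we obtain
$$b_j(S^n\setminus Y)=b_0(\Omega^{j+1},\Omega^{j+2})+b_1(\Omega^j,\Omega^{j+1}).$$
Take $j=n-k-1$ and apply Alexander duality.
\end{proof}

\end{document}
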